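\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.55cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist{nosep,leftmargin=2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\In}{C_{\mathrm{in}}}
\newcommand{\Out}{C_{\mathrm{out}}}

\title{Long Detours at the Scale of the Girth\\ in Weighted Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the weighted \emph{Longest Detour} problem we are given a digraph with nonnegative real edge weights, vertices $s,t$ and a number $\Delta$, and we look for a simple $s$--$t$ path of length at least $d(s,t)+\Delta$. Chen, Wein and Zhang recently showed, for positive weights, how to find a path that exceeds the distance by \emph{some} amount, and Li gave a faster algorithm. We show that the amount can be prescribed, up to any constant multiple of the girth. If every cycle has weight at least $g>0$ and $\Delta<kg$, the problem is solvable in deterministic time
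\[
n^{k^{O(k)}}.
\]
There may be exponentially many distinct path lengths below the threshold, and every solution may lie arbitrarily far above it. The dependence of the exponent on $k$ cannot be removed unless $\mathrm{FPT}=\mathrm{W}[1]$, and the problem is NP-hard if cycles of weight zero are unrestricted. As a special case, Longest Cycle Above Girth is in XP on digraphs, as asked by Jacob, W{\l}odarczyk and Zehavi.

The proof rests on a covering theorem for a shortest solution. Boundedly many short pieces of the solution can be selected so that, after any disjoint rerouting of these pieces with nearly the same lengths, the rerouted suffix still avoids the rest of the solution. The pieces are then found by a dynamic program on cells cut out by distance balls.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E,w)$ is a digraph on $n$ vertices without loops or parallel edges, $w\colon E\to\mathbb R_{\ge0}$, and $s\ne t$. Opposite edges are allowed and form a cycle. The \emph{girth} is the least weight of a directed cycle, and the \emph{excess} of an $s$--$t$ path $P$ is $w(P)-d_G(s,t)$. The \emph{Longest Detour} problem asks for a simple $s$--$t$ path of excess at least a given number $\Delta$. It contains Hamiltonian Path, and with real weights a bound on $\Delta$ alone is no help, because the weights can be scaled. We show that a bound on the ratio of $\Delta$ to the girth is enough.

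\subsection{Background}

The weakest version of the problem asks for any path of positive excess. Lalgudi and Papaefthymiou~\cite{lp97} proved it NP-hard for nonnegative weights. For positive weights it was solved only recently, by Chen, Wein and Zhang~\cite{cwz} (CWZ), who compute a path of least positive excess, called a \emph{next-to-shortest} path. Li~\cite{li} reduced their running time from $O(n^4m^3\log n)$ to $O(n^3(m+n\log n))$, where $m=|E|$. Both papers raise the question of forcing a larger excess.

Prescribed excess has been studied mainly in unweighted graphs. With parameter $\Delta$, the problem is fixed-parameter tractable on undirected graphs~\cite{bcdf}, on planar digraphs~\cite{fgl,hmps}, and on every class of digraphs where two disjoint paths can be found in polynomial time~\cite{jwz1}. General digraphs are not such a class unless $\mathrm P=\mathrm{NP}$~\cite{fhw}.

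Fomin, Golovach, Lokshtanov, Panolan, Saurabh and Zehavi~\cite{mult} proposed the girth $g$ as a unit of length. They showed that finding a cycle of length at least $kg$ in an undirected graph is fixed-parameter tractable in $k$. Jacob, W{\l}odarczyk and Zehavi~\cite{jwz2} proved the directed version W[1]-hard. Using the directed grid theorem, they gave an XP algorithm for paths of length at least $kg$ \emph{with free endpoints}, and they left membership in XP open for cycles.

\subsection{Our result}

Running times count arithmetic operations and comparisons on weights.

\begin{theorem}\label{thm:main}
Suppose that every cycle of $G$ has weight at least $g>0$. Let $k\ge2$ be an integer, $0\le\Delta<kg$ and $0<\varepsilon\le1$. In deterministic time $(n/\varepsilon)^{k^{O(k)}}$ one can find a simple $s$--$t$ path of excess at least $\Delta$, or report that there is none. The path found is at most $\varepsilon g$ longer than a shortest such path. The same holds with ``greater than $\Delta$'' in place of ``at least $\Delta$''.
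\end{theorem}

The threshold is met exactly for every $\varepsilon$, so the decision problem is solved by taking $\varepsilon=1$. The error affects only the minimization, which contains Subset Sum already in acyclic graphs. For polynomially bounded integer weights we may take $g$ polynomially bounded and $\varepsilon<1/g$, and the minimization is then exact as well.

The theorem is of interest at both ends of its range. When $\Delta$ is smaller than the girth, exponentially many distinct path lengths may still lie below the threshold, so they cannot be examined one by one. When $G$ is unweighted and has large girth, $\Delta$ may be polynomial in $n$.

A bounded number of exceptional vertices can also be tolerated.

\begin{corollary}\label{cor:longest}
Let $g>0$ and $k\ge2$, and suppose that some set of at most $k$ vertices meets every cycle of weight less than $g$. Cycles of weight zero are allowed. In time $n^{k^{O(k)}}$ one can find either a simple $s$--$t$ path of excess at least $kg$ or a longest simple $s$--$t$ path, provided that $t$ is reachable from $s$.
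\end{corollary}

The question of~\cite{jwz2} is answered by a special case.

\begin{corollary}\label{cor:cycle}
For $k\ge2$, one can decide in time $n^{k^{O(k)}}$ whether a digraph of girth $g>0$ has a cycle of weight at least $kg$ through a given vertex. In particular, Longest Cycle Above Girth is in XP.
\end{corollary}

Together with the hardness result of~\cite{jwz2}, this reduction rules out a running time of $f(k)n^{O(1)}$ in Theorem~\ref{thm:main}, unless $\mathrm{FPT}=\mathrm W[1]$. Adding an edge $ts$ does not give a reduction in the other direction, since $G$ may have many long cycles that are of no use to an $s$--$t$ path.

Our exponent is large. We do not improve Li's running time for next-to-shortest paths, and we do not prove fixed-parameter tractability in $\Delta$ for unweighted digraphs.

\subsection{Relation to the approaches of CWZ and Li}

From CWZ we take the plan of fixing an optimal solution and guessing a few of its vertices, so that every way of routing through them is compatible with its unknown middle part. From Li we take the one-sided completion: only one end of the path is fixed, and the rest comes from a shortest-path computation. Completing a short piece of a shortest long solution is also the method of Gabow and Nie~\cite{gn} for long directed cycles.

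The arguments of CWZ and Li rely on two facts that fail in our setting.

\emph{The two ends lie in one DAG.} Here the ends have positive excess and may wind around the graph several times. In place of a topological order we use the fact that a walk lighter than the girth cannot repeat a vertex.

\emph{One edge certifies a solution.} For them, any spliced simple path that keeps an edge outside the shortest-path DAG is again a solution. Here a spliced path may be too short. We therefore construct paths that switch many times between two routes and gain half the girth on every second switch.

\subsection{Technical overview}

After reweighting, the weight of an $s$--$t$ path is its excess divided by $g$, and all cycles weigh at least $1$. Write a shortest solution as $U\circ AB\circ R$, where $AB\circ R$ is its shortest suffix that reaches the threshold. Then $R$ weighs less than $k$, while $U$ may be arbitrarily heavy. It suffices to find a substitute for $R$ that is at least as heavy and does not separate $s$ from $A$.

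We cut $R$ into very short pieces. A piece \emph{sees} a vertex if a very short walk between its ends passes through that vertex. The main step is to show that only boundedly many disjoint pieces can see parts of $U$ that are far from each other. Otherwise the corresponding walks give many separate ways of entering and leaving $U$, and from these we build a lighter solution. It follows that $R$ can be cut so that everything its pieces see in $U$ lies in boundedly many short subpaths (Theorem~\ref{thm:cover}).

The algorithm guesses the ends of these subpaths and of the pieces of $R$, and links all the pairs by disjoint paths. This is possible in polynomial time because their total weight is a bounded multiple of the girth. The new suffix avoids the rerouted parts of $U$ by construction, and it avoids the other parts because its pieces do not see them.

\subsection{Further related work}

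Our basic dynamic program adapts the pebbling algorithm of Fortune, Hopcroft and Wyllie~\cite{fhw} for DAGs. Cutting a graph along distance balls is a standard tool for feedback sets; see Seymour~\cite{sey}. Lochet, Ramanujan and Saurabh~\cite{lrs} recently used distance cuts crossed by few solution edges to find any fixed number of disjoint shortest paths in a digraph, a problem also solved in~\cite{amiri,cqw}. The crossing estimate in Section~\ref{sec:link} is of the same kind as theirs. Such estimates need control over the length of the solution, which we do not have for $U$.

\subsection{Organization}

Section~\ref{sec:prelim} normalizes the weights and defines completions. Section~\ref{sec:link} solves the linkage subproblem. Section~\ref{sec:structure} proves the Covering Theorem. Section~\ref{sec:algorithm} gives the algorithm and derives the corollaries, and Section~\ref{sec:conclusion} lists open questions.

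\section{Normalized weights and completions}\label{sec:prelim}

Paths are simple and may consist of one vertex; walks may repeat vertices. Disjoint means vertex-disjoint. We write $P[u,v]$ for a subpath, $P(u,v)$ for that subpath without its ends, and $\circ$ for concatenation.

Assume that $s$ reaches $t$, delete the vertices that $s$ does not reach, and set
\[
\omega(uv)=\bigl(d_G(s,u)+w(uv)-d_G(s,v)\bigr)/g\ \ge0 .
\]
The $\omega$-weight of an $s$--$t$ path is its excess divided by $g$, and that of a cycle is its original weight divided by $g$. From now on, weight means $\omega$-weight. Besides nonnegativity, the only property of $\omega$ that we use is
\begin{equation}\label{eq:girth}
\text{every closed walk with at least one edge has weight at least }1.
\end{equation}
In particular, every walk of weight less than $1$ is a path.

Call a path, with any ends, \emph{admissible} if its weight is at least $\Delta/g$ (greater than $\Delta/g$ in the strict version). A path at least as heavy as an admissible path is admissible, and so is every path of weight at least $k$. We assume that paths of weight zero are inadmissible, since otherwise a shortest $s$--$t$ path is the answer. Let $\OPT$ be the least weight of an admissible $s$--$t$ path, if there is one.

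Let $R$ be a path from $B$ to $t$, and let $AB$ be an edge. A \emph{completion} of $(A,R)$ is a minimum-weight $s$--$A$ path in $G-V(R)$, followed by $AB\circ R$.

\begin{lemma}[Completion]\label{lem:completion}
If $AB\circ R$ is an admissible path and some $s$--$A$ walk $U$ avoids $R$, then $(A,R)$ has a completion. It is an admissible $s$--$t$ path of weight at most $\omega(U)+\omega(AB)+\omega(R)$.
\end{lemma}

\begin{proof}
The walk $U$ contains an $s$--$A$ path of no greater weight. A completion is simple because its first part avoids $R$, and it is admissible because it contains $AB\circ R$.
\end{proof}

\section{The subproblem of short linkages}\label{sec:link}

In this section the edges have positive integer lengths $\len(e)$, every cycle has length at least an integer $\Gamma$, and $\dist$ denotes distance with respect to $\len$. A \emph{linkage instance} consists of triples $(s_i,t_i,\lambda_i)$ and reward functions $\rho_i\colon E\to\mathbb R$, for $1\le i\le p$. A \emph{linkage} is a family of disjoint paths $P_i\colon s_i\to t_i$ with $\len(P_i)=\lambda_i$. To \emph{solve} the instance is to find a linkage maximizing $\sum_i\rho_i(P_i)$, or to report that no linkage exists.

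\begin{lemma}[Linkages below the girth]\label{lem:dp}
An instance with $\sum_i\lambda_i<\Gamma$ can be solved in time $(n\Gamma)^{O(p)}$.
\end{lemma}

\begin{proof}
A state consists of a set of active indices and, for each active $i$, a vertex $v_i$ and an integer $0\le\mu_i\le\lambda_i$. Its value is the best reward of a linkage for the triples $(v_i,t_i,\mu_i)$, or $-\infty$ if there is none. The value is $0$ if no index is active, and $-\infty$ if two of the $v_i$ coincide.

In any other state there is an active $i$ such that $\dist(v_j,v_i)>\mu_j$ for all active $j\ne i$. Otherwise the relation $\dist(v_j,v_i)\le\mu_j$ would contain a cycle on distinct indices, giving a closed walk of positive length at most $\sum_j\mu_j<\Gamma$. Fix such an $i$. No path of length $\mu_j$ starting at $v_j$, with $j\ne i$, contains $v_i$.

If $\mu_i=0$, the value is therefore that of the state without $i$ when $v_i=t_i$, and $-\infty$ otherwise. If $\mu_i>0$, it is the maximum, over edges $v_iu$ of length at most $\mu_i$, of $\rho_i(v_iu)$ plus the value of the state in which $(v_i,\mu_i)$ is replaced by $(u,\mu_i-\len(v_iu))$. Indeed, deleting the first edge of the $i$th path gives a linkage for one of these states. Conversely, no linkage for such a state contains $v_i$: the other paths cannot reach it, and the $i$th path would close a cycle shorter than $\Gamma$. Hence $v_iu$ can be prepended.

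There are at most $(n\Gamma+1)^p$ states, and each transition removes an index or decreases some $\mu_i$.
\end{proof}

\begin{proposition}[Short linkages]\label{prop:link}
An instance with $p\le M$ and $\sum_i\lambda_i\le M\Gamma$ can be solved in time $(n\Gamma)^{O(M^3)}$.
\end{proposition}

\begin{proof}
Fix an optimal linkage and put $\delta=\Gamma/(4M)$. Cut each path greedily into disjoint \emph{segments} of length at most $\delta$. A segment that is not last on its path has length more than $\delta$ together with the next edge, so there are at most $M+4M^2$ segments.

Let $y_j$ be the last vertex of segment $j$, and consider the ball $\{v:\dist(v,y_j)\le r\}$ with $r$ uniform in $[\Gamma/4,\Gamma/2]$. An edge $uv$ enters it only if $\dist(v,y_j)\le r<\dist(u,y_j)$, which has probability at most $4\len(uv)/\Gamma$. So for some $r$, at most $4M$ linkage edges enter the ball. Each path leaves it at most once more often than it enters, so at most $9M$ linkage edges cross its boundary. Call this ball $Z_j$. It contains segment $j$.

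Partition $V$ into \emph{cells} according to membership in all the balls $Z_j$. Suppose that a cell meets segment $j$ of $P_i$ and also contains a vertex $v$ of a later segment of $P_i$. Then $v\in Z_j$, so $\dist(v,y_j)\le\Gamma/2$, and the girth bound gives $\len(P_i[y_j,v])\ge\Gamma/2$. Hence a cell meets at most $1+2\lambda_i/\Gamma$ segments of $P_i$, and at most $3M$ segments in all.

Delete the linkage edges that join different segments or different cells. There are $O(M^3)$ of them. Each remaining subpath lies in one cell, and those in a given cell have total length at most $3M\delta<\Gamma$.

The algorithm enumerates the centres and integer radii of the balls, the sequence of deleted edges on each path, and the lengths of the remaining subpaths. It keeps a choice if each subpath has both ends in one cell, the lengths along the $i$th path add up to $\lambda_i$, and the lengths within each cell add up to less than $\Gamma$. It then applies Lemma~\ref{lem:dp} to the subgraph induced by each cell. The cells are disjoint, so a choice for which all calls succeed yields a linkage. The choice derived from the fixed linkage yields an optimal one.
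\end{proof}

\section{Covering structure of a global optimum}\label{sec:structure}

Fix an admissible $s$--$t$ path $W$ of weight $\OPT$. Let $L$ be its maximal inadmissible prefix and $R=W[B,t]$ its maximal inadmissible suffix. Both weigh less than $k$. Let $A$ be the predecessor of $B$ on $W$, and let $U=W[s,A]$. Then
\[
W=U\circ AB\circ R,\qquad\text{and $AB\circ R$ is admissible.}
\]
The \emph{height} of $v\in W$ is $h(v)=\omega(W[s,v])$. A vertex of $W$ is \emph{deep} if its height lies in
\[
D=[\,k+2,\ \OPT-k-2\,).
\]
If deep vertices exist, they lie strictly after $L$ and strictly before $R$.

Put $\gamma=1/100$. A subpath $R[u,v]$ \emph{sees} a vertex $y$ if some $u$--$v$ walk of weight at most $2\gamma$ passes through $y$.

\begin{theorem}[Covering Theorem]\label{thm:cover}
There is a computable integer $M=k^{O(k)}$, depending only on $k$, such that $W$ contains at most $M$ disjoint subpaths of total weight at most $M-1$, each coloured red or blue, with the following properties.
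\begin{enumerate}[label=\textup{(\roman*)}]
\item The red paths partition $V(R)$, and each weighs at most $\gamma$.
\item The blue paths lie in $U$ and contain every vertex of $U$ seen by a red path.
\end{enumerate}
\end{theorem}

We first record what the optimality of $W$ forbids. We then bound the number of disjoint subpaths of $R$ that see distant parts of $U$, and deduce the theorem by a greedy sweep.

\subsection*{Rigidity and switching}

\begin{lemma}[Rigidity]\label{lem:rigid}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u,v\in U$ and a $u$--$v$ walk of weight $c$ avoids $R$, then $h(v)\le h(u)+c$.
\item A path of weight less than $1$ from a deep vertex to $R$ meets $L$ before it meets $R$.
\item Suppose that deep vertices exist, and let $P,Q$ be paths with $\omega(P)+\omega(Q)\le2k+2$. Every $s$--$t$ path made of edges of $P$, edges of $Q$, and edges of $W$ with two deep ends has weight less than $k$.
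\end{enumerate}
\end{lemma}

\begin{proof}
If (i) failed, then $U[s,u]$, the given walk and $U[v,A]$ would form an $s$--$A$ walk that avoids $R$ and is lighter than $U$. Lemma~\ref{lem:completion} would then contradict the optimality of $W$.

For (ii), let $T$ be the part of the path from its deep first vertex $y$ to its first vertex $r$ in $R$. Let $f$ be the first vertex along $W$ that lies on $T$. Then $W[s,f]\circ T[f,r]\circ W[r,t]$ is a path of weight less than $h(y)+1+k<\OPT$, so it is inadmissible. Hence $W[s,f]$ is inadmissible, and $f\in L$.

In (iii), the edges of $W$ with two deep ends weigh at most $\OPT-2k-4$ in total. The path is thus lighter than $W$, hence inadmissible.
\end{proof}

An \emph{interval} will mean a set $[\alpha,\beta)\subseteq D$, and its \emph{width} is $\beta-\alpha$. A path \emph{touches} an interval if it contains a vertex of $W$ whose height is in that interval. A \emph{frame} over an interval $J$ is a tuple $(P,F,F',Q)$ such that:
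\begin{itemize}
\item $P$ and $Q$ are disjoint paths, $P$ starts at $s$, $Q$ ends at $t$, and $\omega(P)+\omega(Q)\le2k+2$;
\item $F$ is a suffix of $P$ and $F'$ is a prefix of $Q$, and each avoids $R$ and weighs less than $1$;
\item every vertex of $W$ with height in $J$ that lies on $P\cup Q$ lies on $F\cup F'$.
\end{itemize}
A \emph{link} of the frame is a subpath of $W$ with all heights in $J$, one end on $F$, the other end on $F'$, and no internal vertex on $F\cup F'$. Its internal vertices avoid $P\cup Q$. Any subpath of $W$ with heights in $J$ that runs from $F$ to $F'$, or from $F'$ to $F$, contains a link in the same direction. Set
\[
x=12k+3.
\]

\begin{lemma}[Switching]\label{lem:switch}
Let $(P,F,F',Q)$ be a frame over $J$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every link from $F$ to $F'$ weighs less than $k$.
\item Suppose that every vertex of $F$ reaches every vertex of $F'$ by a walk of weight at most $1/2$. Then $J$ does not contain $x$ disjoint intervals of width at least $1$ that are all touched by both $F$ and $F'$.
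\end{enumerate}
\end{lemma}

\begin{proof}
For (i), follow $P$ to the start of the link, then the link, and then $Q$. This is an $s$--$t$ path to which Lemma~\ref{lem:rigid}(iii) applies.

For (ii), suppose that such intervals exist. List them from highest to lowest and group them into consecutive triples, numbered $1,\ldots,4k+1$. Both $F$ and $F'$ touch the upper two intervals of triple $i$, so there are links in both directions whose heights lie in the convex hull of these two intervals. Choose one, $K_i\colon p_i\to q_i$, going from $F$ to $F'$ if $i$ is odd and from $F'$ to $F$ if $i$ is even.

Because of the third interval in each triple, every vertex of $K_i$ is higher by at least $1$ than every vertex of $K_j$ when $i<j$. So the links are disjoint. By Lemma~\ref{lem:rigid}(i), neither $F$ nor $F'$ can rise in height by $1$. Hence the ends of the links appear in the order
\[
p_1,q_2,p_3,\ldots,p_{4k+1}\ \text{ on }F,\qquad
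q_1,p_2,q_3,\ldots,q_{4k+1}\ \text{ on }F'.
\]
It follows that
\[
P[s,p_1]\circ K_1\circ F'[q_1,p_2]\circ K_2\circ F[q_2,p_3]\circ\cdots\circ K_{4k+1}\circ Q[q_{4k+1},t]
\]
is a path. Each of the $2k$ links from $F'$ to $F$ forms a closed walk together with a walk of weight at most $1/2$, so it weighs at least $1/2$ by~\eqref{eq:girth}. The path therefore weighs at least $k$, contrary to Lemma~\ref{lem:rigid}(iii).
\end{proof}

\subsection*{Few subpaths see distant vertices}

Cut each of $L$ and $R$ greedily into disjoint subpaths of weight at most $\gamma$, called \emph{stretches}. Each of the two paths has at most $\sigma=100k$ stretches. Define
\[
e=12\sigma,\qquad N'=6+2^{x+1}x^{e+1},\qquad N=200k+\sigma^4N'=k^{O(k)}.
\]

\begin{lemma}[Packing]\label{lem:pack}
No stretch of $R$ contains $N$ disjoint subpaths that see, respectively, deep vertices $y_1,\ldots,y_N$ whose heights differ pairwise by more than $2k$.
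\end{lemma}

\begin{proof}
Suppose that $R[u_j,v_j]$, $1\le j\le N$, are such subpaths, numbered along the stretch. Let $T_j$ be a $u_j$--$v_j$ walk through $y_j$ of weight at most $2\gamma$. Passing through $R[v_i,u_j]$ shows the following for $i<j$:
\begin{equation}\label{eq:order}
\begin{gathered}
\text{each vertex of $T_i$ reaches each vertex of $T_j$ by a walk}\\
\text{with at least one edge and weight at most }\omega(T_i)+\gamma+\omega(T_j).
\end{gathered}
\end{equation}

\medskip\noindent\textbf{Simplifying the walks.}
An \emph{ear} of a path is a maximal subpath avoiding $R$. We first arrange that each $T_j$ has few ears. Split $T_j$ at $y_j$ and scan each half from its start. On meeting a stretch of $R$ at a vertex $p$, let $p'$ be the last vertex of this half in that stretch. By~\eqref{eq:girth}, $p'$ does not precede $p$ on the stretch. Replace the part from $p$ to $p'$ by $R[p,p']$, and resume after $p'$. Each half now visits each stretch in at most one block.

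Subpaths inserted for indices $i<j$ are disjoint. A common vertex would be reachable from the original $T_j$ within weight $\gamma$ and would reach the original $T_i$ within weight $\gamma$. With~\eqref{eq:order} this gives a closed walk of weight at most $7\gamma$, contrary to~\eqref{eq:girth}. So each edge of $R$ is inserted at most twice, the total inserted weight is less than $2k$, and fewer than $200k$ indices receive more than $\gamma$. Discard these indices.

Every remaining $T_j$ weighs at most $3\gamma$ and is therefore a path. It contains $y_j$ and has at most $2\sigma$ ears. Statement~\eqref{eq:order} holds for the new paths with the bound $7\gamma$, so they are pairwise disjoint.

\medskip\noindent\textbf{Aligning the walks.}
Let $r_j$ be the last vertex of $T_j$ in $R$ before $y_j$, and let $\ell_j$ be the first vertex of $T_j$ in $L$ after $y_j$. By Lemma~\ref{lem:rigid}(ii), $\ell_j$ exists and $T_j[y_j,\ell_j]$ avoids $R$. By Lemma~\ref{lem:rigid}(i), no vertex of $L$ lies between $r_j$ and $y_j$ on $T_j$. Thus
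\[
E_j=T_j(r_j,\ell_j)
\]
contains $y_j$ and avoids $L\cup R$. Let $f_j\in L$ and $z_j\in R$ be the first and the last vertex \emph{along $W$} that lie on $T_j$.

By the pigeonhole principle we can keep $N'$ indices for which all the $f_j$ lie in one stretch, and likewise all the $\ell_j$, all the $r_j$ and all the $z_j$. Renumber them $1,\ldots,N'$ in order. Each of the four sequences moves forward along $W$, since an inversion and~\eqref{eq:order} would give a closed walk of weight at most $8\gamma$.

This yields an \emph{extension rule}. Let $i\le j$, and let $C$ be an $f_i$--$z_j$ walk of weight less than $1$, made of subpaths of $T_i,\ldots,T_j$ and subpaths of $W$ between vertices of these paths. Then $C$ is a path, and it meets $W$ only within $W[f_i,z_j]$. Hence its \emph{extension} $W[s,f_i]\circ C\circ W[z_j,t]$ is an $s$--$t$ path of weight less than $2k+1$.

The first three and the last three indices will provide access from $s$ and to $t$. Call the other $2^{x+1}x^{e+1}$ indices \emph{inner}, and call their values $h(y_j)$ \emph{inner heights}.

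\medskip\noindent\textbf{Finding an undisturbed interval.}
Let $C_0$ be the walk that starts at $f_1$, runs through $T_1,T_2,T_3,T_{N'-2},T_{N'-1},T_{N'}$ in this order, moving along $R$ between them, and stops at $z_{N'}$. It weighs at most $19\gamma<1/2$. It has at most $e$ ears, each contained in one of the six paths. Let $S_0$ be its extension. Every deep vertex on $S_0$ lies in an ear of $C_0$.

Start with $J=D$, and split $J$ into $x$ intervals containing equally many inner heights. If one of them is touched by fewer ears of $C_0$ than $J$ is, replace $J$ by it and repeat. There are at most $e$ replacements. At the end, each of the $x$ parts of $J$ contains at least $2^{x+1}$ inner heights, so it has width more than $1$, and it is touched by every ear that touches $J$.

Suppose that at least two ears touch $J$, and let $F$ and $F'$ be the first and the last of them along $C_0$. Together with the prefix of $S_0$ ending with $F$ and the suffix starting with $F'$, they form a frame over $J$. Every vertex of $F$ reaches every vertex of $F'$ along $C_0$. This contradicts Lemma~\ref{lem:switch}(ii), so at most one ear touches $J$.

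We can therefore choose $a<a'$ among the first three indices and $b<b'$ among the last three so that neither of the walks
\begin{align*}
\In&=T_a[f_a,v_a]\circ R[v_a,u_{a'}]\circ T_{a'}[u_{a'},r_{a'}],\\
\Out&=T_b[\ell_b,v_b]\circ R[v_b,u_{b'}]\circ T_{b'}[u_{b'},z_{b'}]
\end{align*}
touches $J$. Here we use that all their vertices outside $R$ lie on $C_0$.

\medskip\noindent\textbf{Entering and leaving in either order.}
For an inner index $j$, the walk
\[
\In\circ R[r_{a'},r_j]\circ T_j[r_j,\ell_j]\circ L[\ell_j,\ell_b]\circ\Out
\]
weighs at most $19\gamma$. Let $S_j$ be its extension. Let $P_j$ be the prefix of $S_j$ ending with $E_j$, and let $Q_j$ be the suffix starting with $E_j$. Each weighs less than $k+1$ and touches $J$ only within $E_j$.

We claim that $P_j$ and $Q_i$ are disjoint for any distinct inner $i,j$. The part $W[s,f_a]\circ\In$ of $P_j$ precedes $Q_i$ on the path $S_i$, so it avoids $Q_i$. The part $\Out\circ W[z_{b'},t]$ of $Q_i$ follows $P_j$ on the path $S_j$, so it avoids $P_j$. The rest of $P_j$ lies in $R\cup E_j$ and the rest of $Q_i$ lies in $E_i\cup L$, and these two sets are disjoint. Consequently
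\begin{equation}\label{eq:frames}
(P_j,E_j,E_i,Q_i)\text{ is a frame over $J$ for all distinct inner }i,j.
\end{equation}

\medskip\noindent\textbf{Forcing many common intervals.}
For $q=0,\ldots,x$ we construct an interval $I\subseteq J$, a set $\mathcal N$ of $2^{x+1-q}$ inner indices with heights in $I$, and $q$ disjoint \emph{recorded} intervals in $J\setminus I$. Each recorded interval has width at least $1$ and is touched by $E_j$ for every $j\in\mathcal N$. For $q=0$ take $I=J$.

Given $I=[\alpha,\beta)$ and $\mathcal N$, split $\mathcal N$ by height into a lower and an upper half. Let $c$ be the midpoint between the greatest lower height and the least upper height. Both are more than $k$ away from $c$.

If $E_j$ touches $[c,\beta)$ for every lower $j$, record $[c,\beta)$ and continue with the lower half and the interval $[\alpha,c)$.

Otherwise fix a lower $j$ for which $E_j$ does not touch $[c,\beta)$. For each upper $i$, the path $W[y_j,y_i]$ contains a link from $E_j$ to $E_i$, and this link starts at a height in $[\alpha,c)$. By~\eqref{eq:frames} and Lemma~\ref{lem:switch}(i), it ends at a height below $c+k$. So $E_i$ touches $[\alpha,c+k)$ for every upper $i$. Record this interval and continue with the upper half and the interval $[c+k,\beta)$.

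After $x$ rounds two indices $j<i$ remain, and $E_j$ and $E_i$ both touch all $x$ recorded intervals. By~\eqref{eq:order} and~\eqref{eq:frames}, this contradicts Lemma~\ref{lem:switch}(ii).
\end{proof}

\subsection*{Proof of the Covering Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
We maintain a set $Y$ of deep vertices, initially empty. A deep vertex is \emph{new} if its height differs by more than $2k$ from that of every vertex in $Y$.

Process the stretches of $R$ in turn. Let $u$ be the first uncoloured vertex of the current stretch. Look for the first $v$ in the stretch, at or after $u$, such that $R[u,v]$ sees a new vertex $y$. If there is none, make the rest of the stretch one red path. Otherwise $v\ne u$, because by~\eqref{eq:girth} a one-vertex path sees only itself. In that case make $R[u,v]-v$ one red path and $v$ another, add $y$ to $Y$, and continue after $v$.

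No red path sees a vertex that is new when the path is created. The set of new vertices only shrinks, so no red path sees a vertex that is new at the end. The subpaths $R[u,v]$ that contribute to $Y$ are disjoint. Lemma~\ref{lem:pack} therefore gives $|Y|\le\sigma N$, and there are at most $2\sigma N+\sigma$ red paths.

Now consider the set of real numbers
\[
[0,k+2]\ \cup\ [\OPT-k-2,\OPT]\ \cup\ \bigcup_{y\in Y}[h(y)-2k,h(y)+2k].
\]
For each of its connected components, the vertices of $U$ with height in that component form a subpath, if there are any. Colour these subpaths blue. Every other vertex of $U$ is deep and new at the end, which proves (ii). There are at most $\sigma N+2$ blue paths, and their total weight is at most $4k\sigma N+2k+4$. The red paths weigh less than $k$ in total, so $M=10k\sigma N$ suffices.
\end{proof}

\section{Representatives and the algorithm}\label{sec:algorithm}

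\subsection*{Templates}

Let $M$ be as in Theorem~\ref{thm:cover}, and put
\[
\Gamma=\lceil100n/\varepsilon\rceil,\qquad \len(uv)=\lfloor\Gamma\omega(uv)\rfloor+1 .
\]
Every cycle has length at least $\Gamma$, and every path $P$ satisfies
\begin{equation}\label{eq:round}
\Gamma\omega(P)\le\len(P)\le\Gamma\omega(P)+|E(P)|.
\end{equation}
Edges of length above $M\Gamma$ play no part in the linkages below, so the lengths we need can be computed by comparisons.

A \emph{template} consists of a vertex $A$, triples $(s_i,t_i,\lambda_i)$ for $1\le i\le p$, and an index $1\le p'\le p$. We require that $p\le M$, that the $\lambda_i$ are nonnegative integers of sum at most $M\Gamma$, and that
\[
As_1\in E,\qquad t_is_{i+1}\in E\quad(1\le i<p'),\qquad t_{p'}=t.
\]
The first $p'$ triples are red and have reward $\rho_i=\omega$. The others are blue and have reward zero. If this linkage instance is feasible, take one optimal linkage and join its red paths by the edges $t_is_{i+1}$ into a path $R'$. The pair $(A,R')$ is the \emph{representative} of the template.

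\begin{theorem}[Coverage]\label{thm:coverage}
If an admissible $s$--$t$ path exists, then some representative has an admissible completion of weight at most $\OPT+\varepsilon$. This holds whichever optimal linkages are chosen.
\end{theorem}

\begin{proof}
Take $W=U\circ AB\circ R$ and its red and blue paths from Theorem~\ref{thm:cover}. By~\eqref{eq:round} their total length is at most $(M-1)\Gamma+n\le M\Gamma$. Their ends and lengths, with the red paths listed first and in order, therefore form a feasible template together with $A$. Let $(A,R')$ be its representative.

For each red or blue path $P$, let $P'$ be its counterpart in the chosen linkage. Since $\len(P')=\len(P)$,
\begin{equation}\label{eq:error}
\omega(P')\le\omega(P)+|E(P)|/\Gamma .
\end{equation}
The error terms add up to at most $n/\Gamma\le\min\{\varepsilon,\gamma\}$.

Let $U'$ be the $s$--$A$ walk obtained from $U$ by replacing each blue path with its counterpart. We show that $U'$ avoids $R'$. The blue counterparts avoid $R'$ because the linkage is disjoint. If $P$ is red, then $\omega(P')\le2\gamma$ by~\eqref{eq:error}, so $P$ sees every vertex of $P'$. By Theorem~\ref{thm:cover}(ii), $P'$ contains no vertex of $U$ outside the blue paths.

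The linkage maximizes the red weight, and $R'$ uses the same connecting edges as $R$. Hence $\omega(R')\ge\omega(R)$, and $AB\circ R'$ is an admissible path. By Lemma~\ref{lem:completion} and~\eqref{eq:error}, the completion of $(A,R')$ is admissible and weighs at most
\[
\omega(U')+\omega(AB)+\omega(R')\le\OPT+\varepsilon.\qedhere
\]
\end{proof}

\paragraph{Algorithm.}
Compute $\omega$ and $\len$. For every template, solve its linkage instance by Proposition~\ref{prop:link}. If it is feasible, attempt to complete the representative by one run of Dijkstra's algorithm. Return the lightest admissible completion. If no admissible completion is found, report that there is no solution.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every completion is a simple $s$--$t$ path, and admissibility is tested with the exact weights, so every output path is valid. If a solution exists, Theorem~\ref{thm:coverage} shows that the algorithm returns one of weight at most $\OPT+\varepsilon$. In the original weights the error is at most $\varepsilon g$. There are at most $M^2n^{2M+1}(M\Gamma+1)^M$ templates, and each takes time $(n\Gamma)^{O(M^3)}$. Since $M=k^{O(k)}$, the total is $(n/\varepsilon)^{k^{O(k)}}$.
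\end{proof}

\subsection*{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:longest}]
Find a suitable set $X$ by trying all sets of at most $k$ vertices and computing the girth of $G-X$. Define $\omega$ as in Section~\ref{sec:prelim}, and obtain $\omega'$ by adding $1$ to every edge whose head is in $X$. Then $\omega'$ is nonnegative and satisfies~\eqref{eq:girth}, and $\omega'(P)\le\omega(P)+k$ for every path $P$.

Run the algorithm with weights $\omega'$, threshold $2k$, parameter $2k+1$ and $\varepsilon=1$. If it returns a path $P$, then $\omega(P)\ge k$, so $P$ has excess at least $kg$. Otherwise every $s$--$t$ path has $\omega'$-weight less than $2k$. After rounding $\omega'$ with $\Gamma=100n$, each has length at most $(2k+1)\Gamma$. Apply Proposition~\ref{prop:link} to the single pair $(s,t)$ with reward $w$, once for each possible length. The best path found is a longest $s$--$t$ path.
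\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cycle}]
Split the given vertex into a source $s$ carrying its out-edges and a sink $t$ carrying its in-edges. Cycles through the vertex become $s$--$t$ paths, and all remaining cycles weigh at least $g$. If $t$ is reachable, then $d(s,t)\ge g$, and we apply Theorem~\ref{thm:main} with $\Delta=\max\{0,kg-d(s,t)\}<kg$. Trying every vertex solves Longest Cycle Above Girth.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Longest Detour on weighted digraphs is solvable in polynomial time whenever the required excess is at most a constant multiple of a positive girth. A solution may be far longer than the threshold, but only a part of bounded weight has to be routed explicitly. One shortest-path computation supplies the rest.

The main open question is the exponent. The exponent in Proposition~\ref{prop:link} is polynomial in $M$, and the exponential loss comes from the two interval-shrinking steps of Lemma~\ref{lem:pack}. We do not know whether Theorem~\ref{thm:main} holds with an exponent polynomial in $k$. A second question is whether cycles on two vertices can be ignored when measuring the girth. That would give one theorem for directed, undirected and mixed graphs, but it requires a substitute for~\eqref{eq:girth}.

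\end{document}
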